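\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\title{\textbf{Iterated zig-zag and replacement products\\ from one self-similar involution}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\zz}{\mathop{\mbox{\textcircled{$z$}}}}
\newcommand{\rp}{\mathop{\mbox{\textcircled{$r$}}}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\Sch}{{\rm Sch}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\graph}{\mathcal{G}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
\maketitle

\begin{abstract}
Bondarenko found self-similar groups whose action graphs obey $\Gamma_{n+1}=\Gamma_n^k\zz\Gamma$ or $\Gamma_{n+1}=\Gamma_n^k\rp\Gamma$. We obtain both identities, for the same groups and every $k\geq 1$, from one observation: the free product $\Sym(X)*C_2$ acts on the oriented edges of any graph labeled by $X$. No relations between recursively defined generators have to be checked. We include a short proof of expansion and explicit examples. We also correct two consequences stated in the original paper, on replacement expanders and on diameters.

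\vspace{0.1cm}\textit{2020 Mathematics Subject Classification}: 05C25, 05C48, 20E08
\end{abstract}

\section{Introduction}

For a finite regular graph $\Gamma$, let $\lambda(\Gamma)$ be the norm of its normalized adjacency operator on functions with zero sum. Graphs $\Gamma_n$ of a fixed degree form an expanding family when $\sup_n\lambda(\Gamma_n)<1$. Reingold, Vadhan and Wigderson \cite{RVW} built such families by alternating graph powers with the zig-zag product $\zz$, and they also analyzed the older replacement product $\rp$. The zig-zag product was related to semidirect products of groups in \cite{ALW}, and applied to iterated wreath products in \cite{RSW}.

A self-similar group with a finite symmetric generating set has an action graph $\Gamma_n$ on the words of each length $n$. Expanding families of this kind were obtained from property~(T) by Glasner and Mozes \cite{GM}. Recent arithmetic work gives automata whose graphs are Ramanujan \cite{BGV,KV1}, and proves expansion for the Aleshin automaton \cite{KV2}.

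The combinatorial approach is due to Bondarenko \cite{B}. His main result \cite[Theorems 1--4]{B} realizes the iterations $\Gamma_{n+1}=\Gamma_n^k\zz\Gamma$ and $\Gamma_{n+1}=\Gamma_n^k\rp\Gamma$ by self-similar groups, which are automaton groups for $k=1$. The proof writes down a system of wreath recursions, shows by induction on word length that the generators are closed under inversion, labels the edges of $\Gamma_n$, and compares two sets of edges. Each product has its own system and its own verification. We know of no other proof in the literature.

In this paper we argue in the opposite direction. We regard the words of length $n+1$ as the oriented edges of $\Gamma_n^k$, and let a single involution $s$ reverse them. The generators are short words in $s$ and permutations of the alphabet, so they are closed under inversion before any action is defined. Both graph identities become instances of the definitions of the products, and Bondarenko's recursions are read off at the end (Theorem~\ref{thm_main}).

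The ingredients are known. Reversal of edges is the rotation map of \cite{RVW}, and \cite{CDD} stresses that the zig-zag product uses its first factor only through this involution. Defining a tree action of an abstract group level by level is standard \cite{N}. The map $s$ occurs in \cite{B}, as a generator in the replacement case and as the middle factor of the recursion in the zig-zag case. The simplification comes from defining $s$ first, as a free factor.

Sections~\ref{sec_products} and~\ref{sec_model} contain the whole proof. The rest of the paper treats the applications in \cite{B}, again without relying on outside results. We obtain explicit expanding families for both products, and an automaton group whose graphs have linear diameters and bounded girth. Two general claims made in the arXiv version of \cite{B} are false as stated, and we disprove them: a small $\lambda(\Gamma)$ does not make the replacement iteration with $k=4$ expanding, and the zig-zag iteration with $k=1$ can have exponential diameters. Neither error affects the main result.

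\section{Action graphs and their products}\label{sec_products}

Graphs are finite, regular and undirected, with loops and multiple edges allowed. Suppose that the edges at each vertex $v\in V$ of a graph are labeled bijectively by a set $X$. The oriented edges are then the pairs $(x,v)\in X\times V$. Reversing them is an involution $R$ of $X\times V$, the \textit{rotation map}, which determines the graph. A fixed point of $R$ is a loop that contributes one to the degree.

\vspace{0.2cm}\textbf{Action graphs.} A \textit{symmetric family} in a group is a finite family $S=(g_i)$ together with an involution $i\mapsto\bar\imath$ of the indices such that $g_{\bar\imath}=g_i^{-1}$. Every symmetric set is an example, but we allow repetitions. If the group acts on $V$ from the left, the \textit{action graph} $\Sch(S,V)$ joins each $v$ to each $g_i(v)$. Its rotation map is $(i,v)\mapsto(\bar\imath,g_i(v))$.

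The $|S|^k$ words of length $k$ over $S$ form a symmetric family $S^k$ under formal inversion. They spell the walks of length $k$, which are the edges of the $k$-th power of the graph. Thus
\begin{equation}\label{eqn_power}
\Sch(S,V)^k=\Sch(S^k,V).
\end{equation}

\textbf{The two products.} Let $\graph$ be a graph on $V$, labeled by $X$, with rotation map $R$. Let $P$ be a symmetric family in $\Sym(X)$, and put $\Gamma=\Sch(P,X)$. Both products of $\graph$ and $\Gamma$ have vertex set $X\times V$, on which $\Sym(X)$ acts through the first coordinate.

An edge of the \textit{zig-zag product} is a step $\pi\in P$ in $\Gamma$, followed by the step $R$ across an edge of $\graph$, followed by a step $\tau\in P$ in $\Gamma$. An edge of the \textit{replacement product} is a single step $\pi$ or $R$. Writing $PRP=(\tau R\pi)_{\pi,\tau\in P}$, these definitions read
\begin{equation}\label{eqn_products}
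\graph\zz\Gamma=\Sch(PRP,\,X\times V),\qquad
\graph\rp\Gamma=\Sch(P\sqcup\{R\},\,X\times V).
\end{equation}

\section{Modeling both iterated products by one involution}\label{sec_model}

Let $X^{*}$ be the set of words over a finite alphabet $X$. A finite symmetric family $S$ of length-preserving permutations of $X^{*}$ generates a \textit{self-similar group} if each $g\in S$ obeys a \textit{wreath recursion}
\[
g(xv)=g(x)\,g_x(v),\qquad x\in X,\ v\in X^{*},
\]
in which the $g_x$ are words over $S$. These rules and the permutations induced on $X$ determine the action. If all the words $g_x$ have length at most one, the group is an \textit{automaton group}.

\vspace{0.2cm}\textbf{The action on oriented edges.} Take a symmetric family $P$ in $\Sym(X)$, and put $\Gamma=\Sch(P,X)$. In the free product
\[
F=\Sym(X)*\langle s\mid s^2=1\rangle
\]
let $S$ be one of the two symmetric families
\[
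PsP\quad\mbox{(the zig-zag case)},\qquad P\sqcup\{s\}\quad\mbox{(the replacement case)}.
\]
Suppose that $|X|=|S|^k$ with $k\geq 1$, and index $S^k=(w_x)_{x\in X}$ in any order.

The group $F$ acts on the one-point set $X^0$. Once it acts on $X^n$, the set $X^{n+1}=X\times X^n$ consists of the oriented edges of $\Sch(S^k,X^n)$. Let $\Sym(X)$ permute their labels and let $s$ reverse them:
\begin{equation}\label{eqn_action}
\pi(xv)=\pi(x)\,v,\qquad s(xv)=\bar x\,w_x(v).
\end{equation}
Reversal is an involution and $F$ is a free product, so this is an action of $F$ on $X^{n+1}$. Hence $F$ acts on $X^{*}$. Let $G$ be the group of permutations of $X^{*}$ generated by $S$, and put $\Gamma_n=\Sch(S,X^n)$.

\begin{theorem}[Bondarenko]\label{thm_main}
The group $G$ is self-similar, and it is an automaton group if $k=1$. For all $n\geq 0$, we have $\Gamma_{n+1}=\Gamma_n^k\zz\Gamma$ in the zig-zag case and $\Gamma_{n+1}=\Gamma_n^k\rp\Gamma$ in the replacement case.
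\end{theorem}
\begin{proof}
By (\ref{eqn_power}), the element $s$ acts on $X^{n+1}$ as the rotation map of $\Gamma_n^k$, so the two identities are (\ref{eqn_products}) with $R=s$. Each generator contains $s$ at most once, so by (\ref{eqn_action}) it acts after the first letter either trivially or as some $w_x$, a word of length $k$ over $S$.
\end{proof}

These are exactly the groups and generators of \cite{B}, where $x\mapsto\bar x$ is called $\gamma$. In the replacement case, (\ref{eqn_action}) is the recursion that defines $G_{Q,k}$ with $Q=P$. In the zig-zag case it gives $\tau s\pi(xv)=\tau\gamma\pi(x)\,w_{\pi(x)}(v)$, the recursion for the generator $s_{(\pi,\tau)}$ of $G_{P,k}$.

The variant with $|X|>|S|^k$ needs no new argument. Setting $w_x=1$ and $\bar x=x$ for the spare letters adds $|X|-|S|^k$ loops at each vertex of $\Gamma_n^k$.

\begin{corollary}\label{cor_connected}
Let $k=1$. Suppose that any two vertices of $\Gamma$ are joined by a walk, which in the zig-zag case must have even length. Then every $\Gamma_n$ is connected.
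\end{corollary}
\begin{proof}
The group $G$ contains $P$ in the replacement case, and all products $\tau\pi=(\tau s\pi)(\pi^{-1}s\pi)$ in the zig-zag case. So each set $Xv$ lies in one component of $\Gamma_{n+1}$. An edge from $v$ to $u$ in $\Gamma_n$ gives an edge from $Xv$ to $Xu$, and induction on $n$ applies.
\end{proof}

\section{Expanding families of action graphs}

Put $\lambda=\lambda(\Gamma)$ and $d=|P|$. The estimate in the next proof is not new. It uses the splitting of an adjacency operator due to Rozenman and Vadhan \cite{RV}, applied to the zig-zag product as in \cite{RTV}. Passing to the cube of the replacement product comes from \cite[Section~6.2]{RVW}. Since our iteration starts from a single vertex, the assumption on $\lambda(\Gamma_1)$ in \cite{B} is not needed.

\begin{theorem}\label{thm_exp}
Put $(m,c)=(1,1)$ in the zig-zag case and $(m,c)=(3,\,d^2/(d+1)^3)$ in the replacement case. If $kc(1-\lambda)^2>m$, then $(\Gamma_n)$ is an expanding family.
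\end{theorem}
\begin{proof}
Let $A_n$ be the average of $S$, acting on zero-sum functions on $X^n$. Put $\lambda_n=\|A_n\|=\lambda(\Gamma_n)$, so that $\lambda_0=0$. On zero-sum functions on $X^{n+1}$, let $B$ be the average of $P$, and let $J$ be the orthogonal projection that averages over the first letter. If $f(xv)=h(v)$, then (\ref{eqn_action}) gives
\begin{equation}\label{eqn_JsJ}
(Jsf)(xv)=\frac{1}{|X|}\sum_{y\in X}h(w_y(v))=(A_n^kh)(v).
\end{equation}
Hence $\|JsJ\|\leq\lambda_n^k$. The self-adjoint operator $B$ is the identity on the image of $J$ and has norm at most $\lambda$ on its kernel. So $B=(1-\lambda)J+E$ with $\|E\|\leq\lambda$, and
\[
\|BsB\|\leq(1-\lambda)^2\lambda_n^k+2\lambda(1-\lambda)+\lambda^2=1-(1-\lambda)^2(1-\lambda_n^k).
\]
The self-adjoint operator $A_{n+1}$ equals $BsB$ or $(dB+s)/(d+1)$. In both cases $A_{n+1}^m=c\,BsB+(1-c)C$ with $\|C\|\leq 1$. Therefore
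\[
1-\lambda_{n+1}^m\geq c(1-\lambda)^2(1-\lambda_n^k).
\]
Since $(1-\mu^k)/(1-\mu^m)\to k/m$ as $\mu\to 1$, some $\mu\in(0,1)$ satisfies $c(1-\lambda)^2(1-\mu^k)\geq 1-\mu^m$. Then $\lambda_n\leq\mu$ implies $\lambda_{n+1}\leq\mu$.
\end{proof}

In the zig-zag case with $k\geq 2$ and $\lambda\leq 1/5$, the threshold named in \cite{B}, one can take $\mu=9/16$.

\begin{example}
We use the polynomial base graph of \cite[Section~5.2]{RVW}; see also \cite{AR}. Let $X=\mathbb{F}_{37}^8$, and let $P$ be the family of translations by $t(1,a,\ldots,a^7)$, indexed by $(t,a)\in\mathbb{F}_{37}^2$. It is symmetric under $t\mapsto -t$, and $|X|=|P|^4=|PsP|^2$. The characters of $X$ form an eigenbasis for $\Gamma$. Averaging over $t$ shows that the eigenvalue of the character given by $\xi\neq 0$ is the proportion of $a$ with $\xi_0+\xi_1a+\cdots+\xi_7a^7=0$. So $\lambda\leq 7/37<1/5$, and the zig-zag case with $k=2$ gives $\lambda(\Gamma_n)\leq 9/16$ for all $n$.

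For the replacement case, keep this action, take any $k$, and use $X^k$ as a new alphabet. Complete the $37^4$ permutations $PsP$ of $X^k$ by identity maps to a family of size $d=|X|-1$. The alphabet has $(d+1)^k$ letters, and the new base graph satisfies $1-\lambda\geq 7\cdot 37^4/(16d)$ for every $k$. Thus Theorem~\ref{thm_exp} applies for all large $k$.
\end{example}

\textbf{The exponent in the replacement case.} It is stated after \cite[Theorem~4]{B} that any $k\geq 4$ gives expanders if $\lambda(\Gamma)$ and $\lambda(\Gamma_1)$ are small. In fact $k$ must exceed $d$. For $n\geq 1$, let $\nu_n$ be the largest eigenvalue of $A_n$, with eigenfunction $h$. By (\ref{eqn_JsJ}), the function $f(xv)=h(v)$ has Rayleigh quotient $(d+\nu_n^k)/(d+1)$ for $A_{n+1}$. Hence
\[
1-\nu_{n+1}\leq\frac{1-\nu_n^k}{d+1}\leq\frac{k}{d+1}\,(1-\nu_n),
\]
and $\nu_n\to 1$ whenever $k\leq d$.

For $k=4$ this leaves only $d\leq 3$. The normalized adjacency matrix of $\Gamma^2$ has diagonal entries at least $1/d$, so its trace gives $\lambda^2\geq 1/d-1/|X|\geq 1/3-1/16>1/4$. Thus for $k=4$ no graph $\Gamma$ with $\lambda\leq 1/2$ produces expanders.

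\section{Girth and diameter for automaton groups}

Consider the zig-zag case with $k=1$ and $|P|\geq 2$. For two members $\pi,\tau$ of $P$ and any $z\in X^n$, each of $\pi(z),\tau(z)$ is joined to each of $\pi s(z),\tau s(z)$. This gives a $4$-cycle, a multiple edge or a loop, so every $\Gamma_n$ has girth at most $4$.

The bound $\diam(\Gamma_n)=O(n)$ is asserted for every $P$ in \cite[Corollary~1.1]{B}. It is deduced there from the inequality $\diam(\graph\zz\Gamma)\leq\diam(\graph)+2\diam(\Gamma)$. We prove the bound for the automaton exhibited in that paper, and then show that the bound, and hence the inequality, can fail for connected graphs.

Assume that $P$ is a set of involutions. Identify a letter $x$ with the pair $(\pi,\tau)$ for which $w_x=\tau s\pi$, and call $\pi$ its \textit{row}. Then $\bar x=(\tau,\pi)$. Take a walk in $\Gamma_{n+1}$ from $xv$ with labels $(\pi_1,\tau_1),\ldots,(\pi_\ell,\tau_\ell)$. By (\ref{eqn_action}), deleting first letters projects it to the walk in $\Gamma_n$ from $v$ with labels
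\begin{equation}\label{eqn_walk}
x_1=\pi_1(x),\qquad x_{i+1}=\pi_{i+1}\tau_i(\bar x_i),
\end{equation}
and the letter deleted from its endpoint is $\tau_\ell(\bar x_\ell)$. We say that a walk with labels $x_1,\ldots,x_\ell$ \textit{cancels at $i$} if $\bar x_i$ and $x_{i+1}$ have the same row, so that the two letters $s$ in $w_{x_{i+1}}w_{x_i}$ cancel. A walk is \textit{reduced} if it cancels nowhere.

\begin{example}[linear diameters]
As in \cite[Example~1]{B}, let $P$ consist of $\alpha=(1\,2)$ and $\beta=(1\,4)(2\,3)$, where the letters $1,2,3,4$ stand for $(\alpha,\alpha),(\alpha,\beta),(\beta,\alpha),(\beta,\beta)$. Any letter is sent to any letter of the other row by $\alpha\beta=(1\,4\,2\,3)$ or by its inverse $\beta\alpha$.

We claim that any two vertices of $\Gamma_n$ are joined by a reduced walk of length $\ell=2n+1$ with prescribed $\pi_1$ and $\tau_\ell$. For $n=0$ it is a single loop. Now let $xv,yu\in X^{n+1}$ and $\pi_1,\tau_\ell$ be given, where $\ell=2n+3$. Define $x_1=\pi_1(x)$ and $\bar x_\ell=\tau_\ell(y)$. By induction, join $w_{x_1}(v)$ to $w_{x_\ell}^{-1}(u)$ by a reduced walk $x_2,\ldots,x_{\ell-1}$, with its ends prescribed so that $x_1,\ldots,x_\ell$ is reduced. Then (\ref{eqn_walk}) can be solved with $\pi_{i+1}\neq\tau_i$ for all $i$, which gives a reduced walk from $xv$ to $yu$. Hence $\diam(\Gamma_n)\leq 2n+1$.
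\end{example}

\begin{example}[exponential diameters]
Let $P$ be indexed by $\mathbb{Z}/14$, so that $X=(\mathbb{Z}/14)^2$. Place the letters on a line, row after row, listing the row $a$ as $(a,a+j)$ for
\[
j=1,\ 2,\ -1,\ 0,\ 5,\ -2,\ 6,\ 7,\ -3,\ -6,\ -5,\ -4,\ 3,\ 4.
\]
Let $P$ consist of the two involutions that swap alternate pairs of neighbors on the line, and of any twelve transpositions of neighbors. The graph $\Gamma$ is connected and has loops, so all $\Gamma_n$ are connected by Corollary~\ref{cor_connected}.

Let $Y$ consist of the first two and the last two letters of each row. Since $x\mapsto\bar x$ changes the sign of $j$, the set $\bar Y$ is disjoint from $Y$, and its letters are at least $3$ apart on the line. In (\ref{eqn_walk}) the letters $\bar x_i$ and $x_{i+1}$ are at most $2$ apart, so both lie in $Y$ unless the walk cancels at $i$.

Any five consecutive steps $x_1,\ldots,x_5$ of a projected walk can be replaced by three. Indeed, if the walk cancels at two adjacent places, the product of the three generators involved lies in $PsP$. Otherwise it fails to cancel at some $i\leq 2$. Then $\bar x_{i+1}\in\bar Y$, so it cancels at $i+1$, and therefore not at $i+2$. Thus $x_{i+2}\in\bar Y$ as well. This forces $x_{i+2}=\bar x_{i+1}$, and two steps can be deleted.

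Projecting shortest paths now gives $\diam(\Gamma_n)\leq\frac35\diam(\Gamma_{n+1})+4$. The diameters tend to infinity because the degree is fixed, so they grow at least as fast as a positive multiple of $(5/3)^n$.
\end{example}

\textbf{Questions.} Which families $P$ and which orderings of $PsP$ give linear diameters when $k=1$? Can the iteration $\Gamma_{n+1}=\Gamma_n\zz\Gamma$, with no powering, produce an expanding family?

\end{document}
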